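\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\title{A Note on Lu's Flatness Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Special K\"ahler manifolds, defined intrinsically by Freed~\cite{F}, occur
in $N=2$ gauge theory and as bases of algebraic integrable systems.
Lu~\cite{L} settled a conjecture of Freed by showing that the complete ones
are flat. His proof computes the curvature tensor, derives a Bochner
inequality, and applies a generalized maximum principle. Baues and
Cort\'es~\cite{BC} deduced the result from the Calabi--Pogorelov theorem on
affine spheres, and Cecotti~\cite{C} indicated a route through the curvature
formula and the stability of geodesics. In this note we deduce it from
Liouville's theorem on bounded entire functions, adapting an idea of
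Nitsche~\cite{N} that was recently extended to higher dimensions by Santiago
Arellano~\cite{S}. The proof starts from the definition, and no curvature
tensor or Laplacian is computed.

\begin{definition}
A K\"ahler manifold $(M,g,I)$, with $g$ positive definite and
$\omega=g(I\cdot,\cdot)$, is special K\"ahler if $TM$ is equipped with a
flat torsionfree real connection $\nabla$ such that $\nabla\omega=0$ and
$d_\nabla I=0$. Here, for an endomorphism $A$ of $TM$,
\[
(d_\nabla A)(X,Y)=\nabla_X(AY)-\nabla_Y(AX)-A[X,Y].
\]
\end{definition}

We first write the metric as a difference of two squares. This is a form of
a known representation~\cite{ACD}, and it does not require completeness. We
denote the real Euclidean inner product on $\C^n$ by
$\langle\cdot,\cdot\rangle$.

\begin{theorem}\label{squares}
Let $M$ be a connected, simply connected special K\"ahler manifold of
complex dimension $n$, and let $p\in M$. There are holomorphic maps
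$z,w\colon M\to\C^n$, with $z(p)=0$ and $dw_p=0$, such that $dz+d\bar w$ is
$\nabla$-parallel and
\begin{equation}\label{key}
g(v,v)=|dz(v)|^2-|dw(v)|^2\qquad\text{for all }v\in TM.
\end{equation}
\end{theorem}

{\bf Proof:} Identify $T_pM$ with $\C^n$ by a complex linear isometry. Since
$\nabla$ is flat and $M$ is simply connected, parallel transport to $p$
defines a $\nabla$-parallel $1$-form $\theta\colon TM\to\C^n$, real linear
on each tangent space. Being parallel, it satisfies
$d(\theta A)=\theta(d_\nabla A)$ for every $A$. Now $d_\nabla I=0$, and
$d_\nabla\mathrm{id}$ is the torsion, which is also zero. So $\theta$ and
$\theta I$ are closed, and we can define $z$ and $w$, vanishing at $p$, by
\[
dz=\tfrac12(\theta-i\,\theta I),\qquad
d\bar w=\tfrac12(\theta+i\,\theta I).
\]
These are the complex linear and antilinear parts of $\theta$. Hence $z$ and
$w$ are holomorphic, and $dw_p=0$ because $\theta_p$ is complex linear.
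Finally, parallel transport preserves $\omega$, so
\begin{align*}
|dz(v)|^2-|d\bar w(v)|^2
&=\langle\theta v,-i\,\theta Iv\rangle
=\langle i\,\theta v,\theta Iv\rangle\\
&=\omega_p(\theta v,\theta Iv)=\omega(v,Iv)=g(v,v).
\end{align*}
\qed

\begin{theorem}[Lu]\label{main}
On a special K\"ahler manifold whose metric $g$ is complete, $g$ is flat and
$\nabla$ is its Levi-Civita connection.
\end{theorem}

{\bf Proof:} Passing to the universal cover of a component, we may assume
that $M$ is connected and simply connected. Fix any $p\in M$ and take $z,w$
from Theorem~\ref{squares}.

By~\eqref{key}, $dz$ is injective, hence invertible, at every point. For
$a\in\C^n$ consider the vector field $X_a=(dz)^{-1}(a)$. For this field,
\eqref{key} reads
\begin{equation}\label{bound}
g(X_a,X_a)+|dw(X_a)|^2=|a|^2,
\end{equation}
so each term on the left is at most $|a|^2$.

The bound on the first term and the completeness of $g$ show that the
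integral curve $\gamma_a$ of $X_a$ starting at $p$ stays in a compact set
during any bounded time interval. It therefore exists for all time. Put
$\Phi(a)=\gamma_a(1)$. The map $\Phi\colon\C^n\to M$ is smooth, by smooth
dependence on parameters, and $\Phi(0)=p$. Since $z(\gamma_a(t))=ta$, we have
$z\circ\Phi=\mathrm{id}$. Thus $d\Phi=(dz)^{-1}$, so $\Phi$ is holomorphic
and its image is an open neighborhood of $p$.

The bound on the second term now says that $|d(w\circ\Phi)(a)|\le|a|$ at
every point of $\C^n$. The first partial derivatives of $w\circ\Phi$ are
therefore bounded entire functions. By Liouville's theorem they are constant,
and they are zero because $dw_p=0$. Hence $dw=0$ on the image of $\Phi$.
There $g=|dz|^2$ and $\nabla dz=0$, so in the coordinates $z$ the metric and
the connection are the standard ones of $\C^n$. As $p$ was arbitrary, the
proof is complete.
\qed

\medskip

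{\bf Acknowledgment.} The ingredients have the following sources. The
components of $z$ and $w$ are, up to constants, linear combinations of the
conjugate special coordinates of~\cite{F}. Identity~\eqref{key} expresses
the theorem of Alekseevsky, Cort\'es and Devchand~\cite{ACD} that $g$ is
induced by a holomorphic immersion into a Hermitian space of signature
$(n,n)$. Passing to an expanding coordinate, in which a second holomorphic
function has bounded derivative, is Nitsche's method~\cite{N} for J\"orgens'
theorem; the coordinate goes back to Lewy. A similar use of Liouville's
theorem is classical for maximal surfaces in Minkowski space. The closest
work is~\cite{S}, where $2z$ and $2\bar w$ appear as
$x\pm\operatorname{grad}u$ for a convex function $u$ with symplectic Hessian,
and are studied through partial Legendre transforms and the Cayley transform.
The rigidity statement in \cite[Theorem~1.1]{S} assumes that $u$ is defined
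on all of $\mathbb{R}^{2n}$, which is completeness of $\nabla$ rather than of
$g$. What this note contributes is the short route from completeness of $g$:
both maps come from splitting one parallel form, and the single
identity~\eqref{bound} supplies both the entire map and the bound on its
derivative. No result of the papers cited is assumed in the proofs.

\begin{thebibliography}{9}

\bibitem{ACD}
D.~V. Alekseevsky, V.~Cort\'es and C.~Devchand,
\emph{Special complex manifolds},
J. Geom. Phys. \textbf{42} (2002), 85--105; arXiv:math/9910091.

\bibitem{BC}
O.~Baues and V.~Cort\'es,
\emph{Realisation of special K\"ahler manifolds as parabolic spheres},
Proc. Amer. Math. Soc. \textbf{129} (2001), 2403--2407; arXiv:math/9911079.

\bibitem{C}
S.~Cecotti,
\emph{A property of geodesics in special K\"ahler geometry},
arXiv:2407.09866.

\bibitem{F}
D.~S. Freed,
\emph{Special K\"ahler manifolds},
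Comm. Math. Phys. \textbf{203} (1999), 31--52; arXiv:hep-th/9712042.

\bibitem{L}
Z.~Lu,
\emph{A note on special K\"ahler manifolds},
Math. Ann. \textbf{313} (1999), 711--713; arXiv:math/0505577.

\bibitem{N}
J.~C.~C. Nitsche,
\emph{Elementary proof of Bernstein's theorem on minimal surfaces},
Ann. of Math. (2) \textbf{66} (1957), 543--544.

\bibitem{S}
J.~R. Santiago Arellano,
\emph{Convex functions with symplectic Hessian},
arXiv:2608.23236.

\end{thebibliography}

\end{document}
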